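\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title[Grothendieck twisted groupoid $C^*$-algebras]{Grothendieck twisted groupoid $C^*$-algebras are subhomogeneous, and a type I algebra has no groupoid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

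\begin{document}

\begin{abstract}
We prove that a twisted groupoid $C^*$-algebra which is a Grothendieck Banach space is subhomogeneous. The groupoid need not be Hausdorff, étale or second countable. The completion may be full, reduced, intermediate or, in the étale case, essential. This determines the von Neumann algebras and $AW^*$-algebras that have a groupoid model in any of these senses.

The same conclusion holds for every Grothendieck subalgebra of a full twisted étale groupoid algebra, so $B(H)$ does not even embed in one when $H$ is infinite-dimensional. Grothendieck subalgebras of reduced algebras are residually finite-dimensional.

We also exhibit a unital separable type I algebra, generated by two Toeplitz operators, which has no twisted groupoid model.
\end{abstract}

\maketitle

\section{Introduction}

Many of the $C^*$-algebras studied in dynamics and in classification theory are convolution algebras of twisted groupoids; see \cite{Ren80,Ren08,Li20}.

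It is harder to find algebras that are not of this form. An untwisted groupoid algebra must be isomorphic to its opposite \cite{BS21}. The first obstruction that allows twists is due to Buss, Garcia and Pacheco \cite{BGPa}, who also report an independent proof by Gao: for infinite-dimensional $H$, the algebra $B(H)$ is not the reduced algebra of a twisted Hausdorff étale groupoid.

Two later papers go further. In \cite{BGPb}, the same three authors prove that a von Neumann algebra is the \emph{reduced} algebra of a twisted \emph{Hausdorff} groupoid exactly when it is subhomogeneous. For étale groupoids, Hausdorff or not, they show that von Neumann algebras embedded in $C_r^*(G,\Sigma)$ are finite and that every $*$-homomorphism $B(H)\to C_r^*(G,\Sigma)$ vanishes. They deduce that no nonzero quotient of $B(H)$ is isomorphic to the full algebra of a twisted étale or Hausdorff groupoid. In another direction, Fernández Quero, Ioana and Tan \cite{FIT} construct a simple separable \emph{non-nuclear} $C^*$-algebra with no reduced twisted Hausdorff étale model.

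Here we remove the restrictions on the groupoid and on the completion, enlarge the class of algebras, and give a nuclear example. Our groupoids are locally compact and locally Hausdorff, with Hausdorff unit space and a Haar system. No countability is assumed. The term \emph{twisted groupoid $C^*$-algebra} covers the full and reduced algebras, all intermediate completions, and the essential algebras of étale groupoids; see Section~\ref{sec:conventions}.

A $C^*$-algebra $B$ is \emph{Grothendieck} if every weak$^*$-null sequence in $B^*$ is weakly null. This property passes to quotients. Von Neumann algebras and $AW^*$-algebras have it: their masas do by Grothendieck's theorem, and weak compactness in $B^*$ can be tested on masas by Pfitzner's theorem \cite{Pfi}. Norm ultraproducts of $C^*$-algebras over free ultrafilters on $\N$ have it too \cite[Section~5.5]{GK}.

\begin{theorem}\label{thm:main}
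Let $B$ be a Grothendieck $C^*$-algebra.
\begin{enumerate}[label=\rm(\alph*)]
\item If $B$ is a twisted groupoid $C^*$-algebra, then $B$ is subhomogeneous.
\item If $B$ embeds in the full algebra $C^*(G,\Sigma)$ of a twisted étale groupoid, then $B$ is subhomogeneous.
\item If $B$ embeds in $C_r^*(G,\Sigma)$ with $G$ arbitrary, or in $C^*_{\ess}(G,\Sigma)$ with $G$ étale, then $B$ is residually finite-dimensional.
\end{enumerate}
\end{theorem}

Embeddings need not be unital. The conclusion of (c) cannot be improved to subhomogeneity. Indeed, $\prod_nM_n$ embeds in the uniform Roe algebra of a uniformly locally finite coarse space (\cite[Theorem~1.4]{URQ}; see also \cite{Nis}), and this is a reduced étale groupoid algebra \cite{STY}.

\begin{corollary}\label{cor:vN}
Let $M$ be a von Neumann algebra or an $AW^*$-algebra.
\begin{enumerate}[label=\rm(\alph*)]
\item $M$ is a twisted groupoid $C^*$-algebra if and only if it embeds in a full twisted étale groupoid algebra, if and only if it is subhomogeneous.
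\item If $M$ embeds in a reduced or essential twisted groupoid algebra, then $M$ is finite of type \textup{I}.
\item If $M$ has no finite type \textup{I} summand, then no nonzero quotient of $M$ is Morita equivalent to a twisted groupoid $C^*$-algebra.
\end{enumerate}
\end{corollary}

Infinite-dimensional Grothendieck $C^*$-algebras are non-separable. Our second theorem shows that models can also fail to exist for very small algebras. Write $T_f$ for the Toeplitz operator on $H^2(\T)$ with symbol $f$.

\begin{theorem}\label{thm:toeplitz}
Let
\[
\psi(z)=\sin\log\log\frac{10}{|1-z|}\qquad(z\in\T\setminus\{1\}).
\]
Then $C^*(T_z,T_\psi)$ is unital, separable and of type \textup{I}, hence nuclear, and it is not a twisted groupoid $C^*$-algebra.
\end{theorem}

We know of no earlier nuclear example. It shows that the UCT problem cannot be settled by finding a twisted étale model for every separable nuclear $C^*$-algebra, a possibility mentioned in \cite{BK}. We do not obtain a \emph{simple} nuclear example.

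The proofs have four steps.
\begin{enumerate}[label=\rm(\arabic*)]
\item A unital or Grothendieck reduced algebra comes from a groupoid with discrete fibres. Unital reduced algebras and all essential algebras are generated by weighted partial permutation matrices.
\item Random signs produce weak$^*$-null sequences that are not weakly null. This gives parts (a) and (c) of Theorem~\ref{thm:main}.
\item For part (b), we truncate functionals to a countably generated open subgroupoid.
\item For Theorem~\ref{thm:toeplitz}, we show that a groupoid model would put a nontrivial compact connected group inside the spectrum of the symbol algebra.
\end{enumerate}

Testing sparse matrices against spread-out vectors is an idea from \cite{Man,BGPa,BGPb}, and a Banach-space obstruction for isotropy algebras is used in \cite{BGPb}. Proposition~\ref{prop:atomic} is related to the exclusion of diffuse von Neumann subalgebras from uniform Roe algebras in \cite{BBFVW}. The two estimates in Proposition~\ref{prop:full} are variants of Ozawa's averaging argument \cite{Oza} and of the classical fact that regular operators are not dense in $B(\ell^2)$ \cite{AV}.

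\section{Groupoids and monomial operators}

\subsection{Conventions}\label{sec:conventions}

Let $X=G^{(0)}$. The fibres $G_x=s^{-1}(x)$ are locally compact Hausdorff. The Haar system is a continuous right-invariant family of Radon measures $\mu_x$ with support $G_x$. In particular, $\sup_x\mu_x(K\cap G_x)<\infty$ for compact $K\subseteq G$. For essential algebras, and in Section~\ref{sec:full}, $G$ is étale and we use counting measures.

We identify sections of the line bundle of a twist $\Sigma$ with $\T$-equivariant functions on $\Sigma$. For open Hausdorff $U\subseteq G$, let $C_c(U,\Sigma)$ consist of the compactly supported continuous sections over $U$, extended by zero. These spaces span the convolution algebra $C_c(G,\Sigma)$. The regular representations
\[
(\lambda_x(f)\xi)(\gamma)=\int_{G_x}f(\gamma\eta^{-1})\xi(\eta)\,d\mu_x(\eta)
\]
act on square-integrable sections over $G_x$. They are nondegenerate, they are jointly injective, and they define $C_r^*(G,\Sigma)$; see \cite{Ren80,KS}.

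For étale $G$, define $E\colon C_r^*(G,\Sigma)\to\ell^\infty(X)$ by $E(a)(x)=\langle\lambda_x(a)\delta_x,\delta_x\rangle$. Let $\mathcal M\subseteq\ell^\infty(X)$ be the closed ideal of functions vanishing off a meagre set. The essential algebra $C^*_{\ess}(G,\Sigma)$ is the quotient of $C_r^*(G,\Sigma)$ by the largest ideal that $E$ maps into $\mathcal M$ \cite{KM}.

Let $A_0$ be a reduced or essential algebra. By a \emph{twisted groupoid $C^*$-algebra} we mean a completion $A$ of the image of $C_c(G,\Sigma)$ in such an $A_0$, in any $C^*$-norm dominating that of $A_0$. Thus
\begin{equation}\label{eq:quotient}
\text{there is a quotient map $A\to A_0$ that is injective on a dense $*$-subalgebra.}
\end{equation}

\subsection{Monomial algebras and orbits}

A bounded operator on $\ell^2(I)$ is \emph{sparse} if, for some $m$, its matrix has at most $m$ nonzero entries in each row and each column. It is \emph{monomial} if one can take $m=1$. Products and adjoints of monomial operators are monomial. We call a $C^*$-algebra \emph{monomial} if it is isomorphic to one generated by monomial operators.

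Let $A\subseteq B(\ell^2(I))$ be a $C^*$-algebra. We say that $i,j\in I$ are \emph{linked} if $a\delta_i=\delta_j$ for some contraction $a\in A$. Then also $a^*\delta_j=\delta_i$. Conversely, if $t\in A$ satisfies $t\delta_i=\delta_j$ and $t^*\delta_j=\delta_i$, then the contraction $t\max(1,t^*t)^{-1/2}$ links $i$ and $j$.

We call $A$ \emph{orbital} if its sparse elements are dense and $i,j$ are linked whenever $\langle a\delta_i,\delta_j\rangle\ne0$ for some $a\in A$. In that case, being linked is an equivalence relation on $\{i:A\delta_i\neq0\}$. Its classes are the \emph{orbits}, and each spans an invariant subspace. An algebra generated by monomial operators is orbital, since its monomial elements span a dense subspace.

\begin{lemma}\label{lem:essential}
If $G$ is étale, then $C^*_{\ess}(G,\Sigma)$ is monomial.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the union of the spaces $C_c(U,\Sigma)$ over all open bisections $U$. It is a $*$-semigroup spanning $C_c(G,\Sigma)$. For $f,g\in\mathcal S$ and $x\in X$, the vectors $\lambda_x(f)\delta_x$ and $\lambda_x(g)\delta_x$ are orthogonal or proportional. Hence
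\[
E(g^*f)\bigl(|E(g^*f)|^2-E(f^*f)E(g^*g)\bigr)=0.
\]
Let $\chi$ be a character of $\ell^\infty(X)$ vanishing on $\mathcal M$. Applying $\chi$ shows that the classes of $f$ and $g$ in the GNS space of $\chi\circ E$ are orthogonal or proportional. Choosing a unit vector on each line spanned by such a class gives an orthonormal basis. Every $f\in\mathcal S$ sends basis vectors to multiples of basis vectors, and so does $f^*$. Thus $f$ acts monomially. The direct sum of these representations over all $\chi$ is a faithful representation of $C^*_{\ess}(G,\Sigma)$.
\end{proof}

\subsection{Discreteness of the fibres}

For Hausdorff $G$, the unital case of the next lemma follows from the unitality criterion of \cite{BGPb}.

\begin{lemma}\label{lem:discrete}
If $C_r^*(G,\Sigma)$ is Grothendieck, then it is isomorphic to an orbital algebra. If it is unital, then it is monomial.
\end{lemma}

\begin{proof}
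Put $w(x)=\mu_x(\{x\})$. By invariance, $\mu_{s(\gamma)}(\{\gamma\})=w(r(\gamma))$. Suppose that $\inf w=0$. Then there are nonempty open sets $V_n\subseteq G_{x_n}$ with $\mu_{x_n}(V_n)\to0$. If $\xi_n$ is a unit vector supported in $V_n$, then
\[
|\langle\lambda_{x_n}(f)\xi_n,\xi_n\rangle|\le\|f\|_\infty\|\xi_n\|_1^2\le\|f\|_\infty\,\mu_{x_n}(V_n)
\qquad(f\in C_c(G,\Sigma)).
\]
So there is a weak$^*$-null sequence of states. Under either hypothesis this is impossible, because states take the value $1$ at the unit of the bidual.

Hence $w\ge c>0$. The cardinalities $|K\cap G_x|$ are therefore bounded in $x$ for each compact $K$, and the fibres are discrete. Choose a unit vector $\delta_\gamma$ supported at each $\gamma\in G$. Then $\bigoplus_x\lambda_x$ acts on $\ell^2(G)$, and
\begin{equation}\label{eq:entries}
|\langle\lambda_x(f)\delta_\eta,\delta_\gamma\rangle|=|f(\gamma\eta^{-1})|\sqrt{w(r(\gamma))w(r(\eta))}
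\qquad(\gamma,\eta\in G_x).
\end{equation}
Thus $C_c(G,\Sigma)$ acts by sparse operators. Given $\gamma,\eta\in G_x$, choose an open Hausdorff neighbourhood $U$ of $\alpha=\gamma\eta^{-1}$ that meets the source and range fibres through $\alpha$ only in $\alpha$. A suitable $f\in C_c(U,\Sigma)$ satisfies $\lambda_x(f)\delta_\eta=\delta_\gamma$ and $\lambda_x(f)^*\delta_\gamma=\delta_\eta$. So the algebra is orbital.

Now assume it is unital. If $f\in C_c(G,\Sigma)$ and $\|1-f\|_r<\eps<1$, then \eqref{eq:entries} gives
\[
|f(x)|\,w(x)>1-\eps\quad(x\in X),\qquad |f(\gamma)|<\eps/c\quad(\gamma\notin X).
\]
The first inequality puts $X$ inside a compact set, so $w$ is bounded. Taking $\eps$ small, we find $f$ with
\begin{equation}\label{eq:gap}
\sup_{G\setminus X}|f|<\inf_X|f|.
\end{equation}

We claim that $X$ is open. Otherwise a net in $G\setminus X$ converges to some $x\in X$. Lift it to a net $\sigma_i\to x$ in $\Sigma$, and put $x_i=s(\sigma_i)$. Along any subnet, $(\sigma_i)$ and $(x_i)$ have the same limits in $\Sigma$. Indeed, every such limit $\sigma$ has range $x$, since $X$ is Hausdorff. If $\sigma_i\to\sigma$, then $x_i=\sigma_i^{-1}\sigma_i\to x^{-1}\sigma=\sigma$. If $x_i\to\sigma$, then $\sigma_i=\sigma_ix_i\to x\sigma=\sigma$.

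Let $g\in C_c(U,\Sigma)$ with $U$ open Hausdorff, and suppose that $|g(\sigma_i)-g(x_i)|$ stays away from $0$ along a subnet. Then one of the two nets lies frequently in the compact support of $g$. Along a further subnet, both converge to one point of the open set $\Sigma|_U$, where $g$ is continuous. This is absurd. By linearity $f(\sigma_i)-f(x_i)\to0$, contradicting \eqref{eq:gap}.

Since $X$ is open, every arrow has an open neighbourhood $V$ with $VV^{-1}\cup V^{-1}V\subseteq X$. Both $r$ and $s$ are injective on such a set. By partitions of unity, sections supported in these sets span $C_c(G,\Sigma)$, and they act monomially by \eqref{eq:entries}.
\end{proof}

\section{Random signs and bounded orbits}

Let $H$ be the $L^2$-space of a measure space, possibly with values in a Hermitian line bundle. We call $T\in B(H)$ \emph{tame} if there is a constant $C$ such that
\[
\|T\zeta\|_1\le C\|\zeta\|_1,\qquad\|T\zeta\|_\infty\le C\|\zeta\|_2\qquad(\zeta\in H).
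\]
Sparse operators on $\ell^2(I)$ are tame. So is $\lambda_x(f)$, for every groupoid and every $f\in C_c(G,\Sigma)$. The two inequalities then hold with the constants $\sup_y\|f\|_{L^1(\mu_y)}$ and $\sup_y\|f^*\|_{L^2(\mu_y)}$.

\begin{lemma}\label{lem:signs}
Let $T$ be tame with constant $C$, let $\xi$ be a unit vector, and let $e_1,\dots,e_m$ be mutually orthogonal projections with $\|e_j\xi\|^2\le\eps$. For some choice of signs, $u=\sum_j\pm e_j$ satisfies
\[
\|Tu\xi\|_4^4\le3C^2\|T\|^2\eps.
\]
\end{lemma}

\begin{proof}
Put $h=\sum_j|Te_j\xi|^2$, so that $\int h\le\|T\|^2$. For each unit vector $(c_j)\in\C^m$ we have $\|\sum_jc_jTe_j\xi\|_\infty\le C\sqrt\eps$. Using a countable dense set of such vectors, we get $h\le C^2\eps$ almost everywhere. The average of $|Tu\xi|^4$ over all signs is at most $3h^2\le3C^2\eps h$. Now integrate.
\end{proof}

\begin{proposition}\label{prop:atomic}
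Let $B$ be Grothendieck, and let $\pi\colon B\to B(H)$ be a representation whose image lies in the norm closure of the tame operators. Then the weak closure $M$ of $\pi(B)$ is a product of matrix algebras.
\end{proposition}

\begin{proof}
Let $q=1_{[\eps,\infty)}(\pi(a))$ with $a\in B_+$ and $\eps>0$. Choose $b\in B$ with $\pi(b)q=q$. Suppose that $qMq$ contains a nonzero diffuse abelian von Neumann algebra $N$, possibly with a smaller unit.

Choose mutually orthogonal nonzero projections $q_n\in N$ and unit vectors $\xi_n\in q_nH$. Choose also $\zeta_n\in L^1\cap L^2$ and tame operators $T_n$ with
\[
\|\xi_n-\zeta_n\|<1/n,\qquad\|T_n-\pi(b)\|<1/n.
\]
Since $N$ is diffuse, $q_n$ has finite partitions $(e_j)$ in $N$ with $\max_j\|e_j\xi_n\|$ arbitrarily small. Lemma~\ref{lem:signs} thus gives a unitary $u_n$ of $q_nN$ such that
\[
(1+\|\zeta_n\|_1)\,\|T_nu_n\xi_n\|_4<1/n.
\]
Define norm-one functionals on $B(H)$ by $\phi_n(S)=\langle S\xi_n,u_n\xi_n\rangle$. If $S$ is tame, then $\pi(b)u_n=u_n$ and Hölder's inequality give
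\[
|\phi_n(S)|\le\|S\zeta_n\|_{4/3}\|T_nu_n\xi_n\|_4+O(1/n).
\]
This tends to $0$, because $\|S\zeta_n\|_{4/3}\le\|S\zeta_n\|_1+\|S\zeta_n\|_2=O(1+\|\zeta_n\|_1)$. Hence $(\phi_n\circ\pi)$ is weak$^*$-null. But $u=\sum_nu_n\in M$ lifts to $B^{**}$, and $\phi_n(u)=1$ for all $n$. This contradicts the Grothendieck property.

Every diffuse von Neumann algebra and every infinite type I factor contains such an $N$. So $qMq$ is a product of matrix algebras. The projections $q$ have supremum $1_M$. Hence $M\cong\prod_iB(H_i)$, and every $q$ has finite rank in each $H_i$. It follows that $B$ maps onto $\K(H_i)$, which is therefore Grothendieck. This forces $\dim H_i<\infty$, since an orthonormal sequence would give a weak$^*$-null sequence of states.
\end{proof}

\begin{proposition}\label{prop:orbits}
If $A\subseteq B(\ell^2(I))$ is orbital and Grothendieck, then its orbits are finite and of bounded size. In particular, $A$ is subhomogeneous.
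\end{proposition}

\begin{proof}
By Proposition~\ref{prop:atomic}, the weak closure of $A$ is a product of matrix algebras. So $\{a\delta_i:a\in A,\ \|a\|\le1\}$ is relatively compact for each $i$. This set contains $\delta_j$ for every $j$ linked to $i$. Thus all orbits are finite.

Suppose their sizes are unbounded. Choose orbits $I_n$ whose sizes satisfy
\[
k_n\ge n\sum_{m<n}k_m^2.
\]
Let $A_n$ be the image of $A$ in $B(\ell^2(I_n))$, and let $\xi_n$ be a basis vector of $\ell^2(I_n)$. It is cyclic for $A_n$. A central projection $z\in A_n$ has constant diagonal, because any two indices of $I_n$ are linked. Therefore
\begin{equation}\label{eq:mass}
\|z\xi_n\|^2=\frac{\rank z}{k_n}\le\frac{\dim zA_n}{k_n}.
\end{equation}

If $zA_n\cong M_d$, this gives $\|z\xi_n\|^2\le\min(1,d^2/k_n)\le d/\sqrt{k_n}$. A positive $d\times d$ matrix has constant diagonal in the Fourier transform of an eigenbasis. Apply this to the density of the vector functional of $\xi_n$ on $zA_n$. It splits $z$ into $d$ projections $e\in A_n$ with $\|e\xi_n\|^2\le k_n^{-1/2}$. Doing so in every summand and using Lemma~\ref{lem:signs} with $T=1$, we obtain unitaries $u_n\in A_n$ with $\|u_n\xi_n\|_\infty\to0$. The functionals
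\[
\phi_n(a)=\langle a\xi_n,u_n\xi_n\rangle
\]
tend to $0$ on sparse operators, so they are weak$^*$-null on $A$.

Identify $A_n$ with $z_nA^{**}$ for a central projection $z_n$. Put $y_n=z_n\prod_{m<n}(1-z_m)$ and $u=\sum_ny_nu_n$, a contraction in $A^{**}$. The algebra $(z_n-y_n)A^{**}$ has dimension at most $\sum_{m<n}k_m^2$. By \eqref{eq:mass}, $\|(z_n-y_n)\xi_n\|^2\le1/n$. Hence $|\phi_n(u)|\ge1-2/n$, a contradiction.
\end{proof}

\section{Subalgebras of the full algebra}\label{sec:full}

In this section $G$ is étale, and $C^*(G,\Sigma)$ is the enveloping $C^*$-algebra of $C_c(G,\Sigma)$. A subalgebra may be annihilated by all regular representations, so we must work with arbitrary ones.

\subsection{Truncation to an open subgroupoid}

Let $\pi\colon C^*(G,\Sigma)\to B(H)$ be a nondegenerate representation, and let $P$ be the regular spectral measure of $\pi|_{C_0(X)}$. For an open bisection $U$, a section $f\in C_c(U,\Sigma)$ and a Borel set $D\subseteq U$, put
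\[
\pi(f;D):=\pi(f)P(s(D))=P(r(D))\pi(f).
\]
The equality follows by regularity from $f*(h\circ s|_U^{-1})=(h\circ r|_U^{-1})*f$ for $h\in C_c(U)$.

\begin{lemma}\label{lem:truncation}
For each open subgroupoid $G'\subseteq G$ there is a bounded linear map $\Phi\colon C^*(G,\Sigma)\to B(H)$ such that $\Phi(f)=\pi(f;U\cap G')$ for all open bisections $U$ and all $f\in C_c(U,\Sigma)$.
\end{lemma}

\begin{proof}
Let $f_i\in C_c(U_i,\Sigma)$ for finitely many open bisections $U_i$.

To see that $\Phi$ is well defined on $C_c(G,\Sigma)$, assume $\sum_if_i=0$. By regularity, it suffices to show that $\sum_i\pi(f_i;U_i\cap G')P(K)=0$ when $K$ is a nonempty compact subset of an atom of the Boolean algebra generated by the sets $s(U_i\cap U_j\cap G')$. Only indices with $K\subseteq s(U_i\cap G')$ contribute. On these indices, the condition $K\subseteq s(U_i\cap U_j\cap G')$ is an equivalence relation. For a class $c$, put $V=G'\cap\bigcap_{i\in c}U_i$, and choose $h\in C_c(s(V))$ equal to $1$ on $K$. An arrow of $V$ with source in $K$ lies in $U_j$ exactly when $j\in c$. Hence $g=\sum_{i\in c}f_i*h\in C_c(V,\Sigma)$ vanishes on these arrows, and $g^*g$ vanishes on $K$. So $\sum_{i\in c}\pi(f_i)P(K)=\pi(g)P(K)=0$, as required.

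For arbitrary $f_i$ we have
\[
\Phi(f_i^*f_j)=\pi(f_i)^*P(R_{ij})\pi(f_j),
\]
where $R_{ij}$ is the set of common ranges of arrows $\alpha\in U_i$ and $\beta\in U_j$ with $\alpha^{-1}\beta\in G'$. For each $x$, the matrix $(1_{R_{ij}}(x))$ is that of a symmetric transitive relation, so it is positive semidefinite. Thus $\Phi(g^*g)\ge0$ for all $g\in C_c(G,\Sigma)$.

Fix a unit vector $\xi$, and put $\rho=\langle\Phi(\cdot)\xi,\xi\rangle$. If $f$ is supported in a bisection, then
\[
\|f\|_\infty^2\,g^*g-g^*f^*fg=(hg)^*(hg),\qquad h=(\|f\|_\infty^2-f^*f)^{1/2}\in C_b(X).
\]
So the GNS representation of $\rho$ is by bounded operators, and it is contractive for the full norm. Given $g$, choose $e\in C_c(X)$ with $0\le e\le1$ and $ege=g$. Then $|\rho(g)|\le\|g\|\rho(e^2)\le\|g\|$. Hence $\|\Phi(g)\|\le2\|g\|$.
\end{proof}

\subsection{Excluding infinite-dimensional representations}

We use the subsequence splitting lemma \cite[Section~5.2]{AK}: every bounded sequence in $L^1$ of a finite measure has a subsequence $(h_j)$ for which there are disjoint measurable sets $X_j$ such that $(h_j1_{X_j^c})$ is uniformly integrable.

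\begin{proposition}\label{prop:full}
Every irreducible representation of a Grothendieck subalgebra $B\subseteq C^*(G,\Sigma)$ is finite-dimensional.
\end{proposition}

\begin{proof}
Suppose not. Extending a pure state, we obtain a nondegenerate representation $\pi$ of $C^*(G,\Sigma)$ on $H$ and an orthonormal sequence $(\xi_j)$ in an irreducible $B$-invariant subspace. Apply the splitting lemma to the densities of the measures $\langle P(\cdot)\xi_j,\xi_j\rangle$ with respect to a common finite measure. After passing to a subsequence, we have
\[
\xi_j=\xi_j'+\xi_j'',\qquad\xi_j''=P(X_j)\xi_j,
\]
where the Borel sets $X_j\subseteq X$ are disjoint and
\begin{equation}\label{eq:UI}
\sup_j\|P(Z_N)\xi_j'\|\to0\quad\text{whenever Borel sets $Z_N$ decrease to $\emptyset$.}
\end{equation}

\emph{Step 1: the subgroupoid.}
Choose disjoint sets $J_n\subseteq\N$ with $|J_n|=n$. Let $(F_{ij})$ be the unitary Fourier matrix indexed by $J_n$. Let $\mathcal U_n$ be the finite set of unitaries $(\epsilon_i\epsilon_j'F_{ij})$ with $\epsilon_i,\epsilon_j'=\pm1$. By Kadison transitivity, there is a countable bounded set $B_0\subseteq B$ with the following property. For all $N$ and all $u^{(1)}\in\mathcal U_1,\dots,u^{(N)}\in\mathcal U_N$, some $b\in B_0$ satisfies
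\begin{equation}\label{eq:kadison}
\langle\pi(b)\xi_j,\xi_i\rangle=u^{(n)}_{ij}\qquad(i,j\in J_n,\ n\le N).
\end{equation}

Choose a countable $*$-semigroup $\{g_1,g_2,\dots\}$ of compactly supported continuous sections on open bisections, closed under integer multiples, whose closed span contains $B_0$. Put $W_l=\{|g_l|>1\}$. Then
\[
G'=\bigcup_lW_l=\bigcup_l\{g_l\ne0\}
\]
is an open subgroupoid. The map $\Phi$ of Lemma~\ref{lem:truncation} agrees with $\pi$ on each $g_l$, hence on $B_0$.

\emph{Step 2: the functionals.}
For $u\in\mathcal U_n$, define a norm-one functional on $B(H)$ and complex measures on $X$ by
\[
\tau_u(T)=\frac1n\sum_{i,j\in J_n}\overline{u_{ij}}\,\langle T\xi_j,\xi_i\rangle,
\qquad\nu_{u,l}=\tau_u(\pi(g_l)P(\cdot)).
\]
Fix $l$ and put $\eta_i=\pi(g_l)^*\xi_i$. Let $d_{ij}$, $\alpha_j$ and $\beta_i$ be the densities of $\langle P(\cdot)\xi_j,\eta_i\rangle$, $\langle P(\cdot)\xi_j,\xi_j\rangle$ and $\langle P(\cdot)\eta_i,\eta_i\rangle$ with respect to a common finite measure. Then $|d_{ij}|^2\le\alpha_j\beta_i$ almost everywhere. For independent uniform signs, the entries $u_{ij}$ are orthogonal random variables of modulus $n^{-1/2}$. Two applications of Cauchy--Schwarz give
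\[
\mathbb E\|\nu_{u,l}\|\le n^{-3/2}\int\Bigl(\sum_j\alpha_j\Bigr)^{1/2}\Bigl(\sum_i\beta_i\Bigr)^{1/2}\le n^{-1/2}\|g_l\|.
\]
Summing over $l$ with weights $2^{-l}(1+\|g_l\|)^{-1}$, we can choose $u^{(n)}\in\mathcal U_n$ so that
\begin{equation}\label{eq:variation}
\lim_n\|\nu_{u^{(n)},l}\|=0\qquad\text{for every }l.
\end{equation}

Put $\tau_n=\tau_{u^{(n)}}$ and $\phi_n=\tau_n\circ\Phi$. By \eqref{eq:kadison} and weak$^*$ compactness, there is $b\in B^{**}$ with $\phi_n(b)=1$ for all $n$. We reach a contradiction by showing that the bounded sequence $(\phi_n)$ is weak$^*$-null.

\emph{Step 3: convergence.}
Let $U$ be an open bisection, and let $f\in C_c(U,\Sigma)$ with $\|f\|_\infty\le1$. On $U\cap W_l$, the ratio $f/g_l$ is continuous and bounded by $1$. Hence, for Borel $D\subseteq U\cap W_l$, we have $\pi(f;D)=\pi(g_l)\int h\,dP$ for a Borel function $h$ with $|h|\le1$. So $\tau_n(\pi(f;D))\to0$ by \eqref{eq:variation}. Setting
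\[
D_N=(U\cap G')\setminus(W_1\cup\dots\cup W_N),\qquad T_N=\pi(f;D_N),
\]
we conclude that $\lim_n\bigl(\phi_n(f)-\tau_n(T_N)\bigr)=0$ for each $N$.

Both $s(D_N)$ and $r(D_N)$ decrease to $\emptyset$. By \eqref{eq:UI},
\[
\kappa_N:=\sup_j\bigl(\|T_N\xi_j'\|+\|T_N^*\xi_j'\|\bigr)\longrightarrow0.
\]
Write
\[
\langle T_N\xi_j,\xi_i\rangle=\langle T_N\xi_j',\xi_i\rangle+\langle\xi_j'',T_N^*\xi_i'\rangle+\langle T_N\xi_j'',\xi_i''\rangle.
\]
With $u=u^{(n)}$, the vectors $\sum_iu_{ij}\xi_i$ and $\sum_j\overline{u_{ij}}\xi_j''$ have norm at most $1$. So each of the first two terms contributes at most $\kappa_N$ to $|\tau_n(T_N)|$.

For the third term, put $\Delta_{ij}=D_N\cap r^{-1}(X_i)\cap s^{-1}(X_j)$. These are disjoint subsets of one bisection, so their sources are disjoint, and so are their ranges. By Cauchy--Schwarz, the third term contributes at most
\[
n^{-3/2}\sum_{i,j\in J_n}\|P(s(\Delta_{ij}))\xi_j\|\,\|P(r(\Delta_{ij}))\xi_i\|\le n^{-1/2}.
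\]
Thus $\limsup_n|\phi_n(f)|\le2\kappa_N$ for every $N$, and $\phi_n(f)\to0$. Such sections $f$ span a dense subspace, so $(\phi_n)$ is weak$^*$-null.
\end{proof}

\subsection{Bounding the dimensions}

\begin{lemma}\label{lem:bounded}
A Grothendieck $C^*$-algebra $B$ whose irreducible representations are all finite-dimensional is subhomogeneous.
\end{lemma}

\begin{proof}
Suppose that $\pi_n\colon B\to M_{d_n}$ are irreducible, with $d_1<d_2<\cdots$. Let $R_n$ be uniformly bounded linear maps from $M_{d_n}$ to normed spaces. We first observe that
\begin{equation}\label{eq:uniform}
\|R_n(\pi_n(b))\|\to0\ \text{ for all }b\in B\quad\Longrightarrow\quad\|R_n\|\to0.
\end{equation}
Indeed, choose contractions $x_n\in M_{d_n}$ and contractive functionals $\chi_n$ with $\chi_n(R_nx_n)=\|R_n\|$. The sequence $(\chi_nR_n\pi_n)$ is weak$^*$-null, hence weakly null. Since the $\pi_n$ are inequivalent, $(x_n)$ lifts to $B^{**}$, and evaluating at the lift proves \eqref{eq:uniform}. The same holds along subsequences. It also holds for bilinear maps, by treating one variable at a time.

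Let $J\subseteq B$ be the preimage of the closure of the ideal of bounded-rank sequences in $\prod_nM_{d_n}$. The normalized traces of the $\pi_n$ tend to $0$ on $J$, so $J\ne B$ by \eqref{eq:uniform}. The liminal algebra $B/J$ contains a nonzero abelian positive element \cite[Section~6.1]{Ped}. Thus there is $a\in B_+\setminus J$ with $[aba,aca]\in J$ for all $b,c\in B$.

Put $a_n=\pi_n(a)$. Since $a\notin J$, there is $\eps>0$ such that, after passing to a subsequence, the ranks of $p_n=1_{[\eps,\infty)}(a_n)$ tend to infinity. Give $p_nM_{d_n}p_n$ its normalized Hilbert--Schmidt norm $\|\cdot\|_2$, and define bilinear maps into it by
\[
R_n(x,y)=p_n[a_nxa_n,a_nya_n]p_n.
\]
Then $\|R_n(\pi_n(b),\pi_n(c))\|_2\to0$ for all $b,c\in B$, so $\|R_n\|\to0$. On the other hand, every contraction in $p_nM_{d_n}p_n$ equals $a_nxa_n$ for some $x$ with $\|x\|\le\eps^{-2}$. When $\rank p_n\ge2$, direct sums of Pauli matrices give contractions $v,v'$ in this corner with $\|[v,v']\|_2\ge1$. So $\|R_n\|\ge\eps^4$, a contradiction.
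\end{proof}

\section{A Toeplitz algebra that is not monomial}

\subsection{Isometries and compact groups}

\begin{theorem}\label{thm:group}
Let $A\subseteq B(H)$ be a unital $C^*$-algebra containing the compact operators $\K$ and a non-unitary isometry. Suppose that $A/\K\cong C(Y)$. If $A$ is monomial, then $Y$ has a subspace homeomorphic to a nontrivial compact connected abelian group.
\end{theorem}

\begin{proof}
Represent $A$ faithfully on $\ell^2(I)$ so that it is generated by monomial operators. We keep the symbol $\K$ for the image of $\K(H)$. Every nonzero ideal of $A$ contains $\K$, so the restriction to an orbit on which $\K$ acts nontrivially is still faithful. We may therefore assume that $I$ is a single orbit. Let $\mathcal S$ be the $*$-semigroup of all monomial operators in $A$. It contains the scalars and spans a dense subspace.

\emph{Step 1: $\K$ vanishes at infinity.}
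Fix $o\in I$ and $k\in\K$. Let $(e_m)$ be an increasing approximate unit of projections for $\K$, with strong limit $e$. Then $e$ commutes with $A$, and $ke=k$. So the map $a\mapsto ka\delta_o$ is the norm limit of the maps $a\mapsto ke_mae_m\delta_o$. These have finite rank, since $e_mAe_m$ is finite-dimensional. Every index is linked to $o$, so $\{k\delta_i:i\in I\}$ is relatively compact. Consequently the function $i\mapsto\langle k\delta_i,\delta_i\rangle$ lies in $c_0(I)$.

\emph{Step 2: an infinite connected graph.}
Let $v\in A$ be a non-unitary isometry. Choose $t_1,\dots,t_p\in\mathcal S$ with $\|v-\sum_lt_l\|<1/8$. Put $\eps=1/(8p)$ and $F=\{t_1,t_1^*,\dots,t_p,t_p^*\}$. Join $i,j\in I$ by an edge if $|\langle t\delta_i,\delta_j\rangle|\ge\eps$ for some $t\in F$.

Deleting the entries of modulus less than $\eps$ changes a monomial operator by at most $\eps$ in norm. So there is $v'$ with $\|v-v'\|<1/4$ that is block diagonal with respect to the components of the graph. It is bounded below by $3/4$. If all components were finite, then $v'$ would be invertible with $\|(v')^{-1}\|\le4/3$, and $v$ would be invertible as well. Hence there is an infinite component $C$.

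\emph{Step 3: a group inside $Y$.}
Take a free ultrafilter $\mathcal U$ on $C$, and put
\[
\omega(a)=\lim_{i\to\mathcal U}\langle a\delta_i,\delta_i\rangle.
\]
By Step~1, this state vanishes on $\K$. It is thus given by a probability measure $m$ on $Y$. Let $Z$ be its support, and let $a\mapsto\hat a$ be the quotient map $A\to C(Z)$.

Let $t\in\mathcal S$. Since $t^*t$ is diagonal, $\omega((t^*t)^2)=\omega(t^*t)^2$. Hence $|\hat t|$ is constant on $Z$. Moreover, $|\langle t\delta_i,\delta_i\rangle|$ is either $0$ or $\|t\delta_i\|$, so $|\int\hat t\,dm|$ is either $0$ or $\|\hat t\|$. Thus $\hat t$ has integral zero or is constant.

The functions $\hat t$ of modulus one form an abelian group that contains $\T$ and spans a dense subspace of $C(Z)$. Since $\T$ is divisible, this group splits as $\T\times\Lambda$. Regard $\Lambda$ as discrete. Evaluation gives a continuous injection $Z\to\widehat\Lambda$. It sends $m$ to Haar measure, because every element of $\Lambda\setminus\{1\}$ has integral zero. Its compact image is therefore all of $\widehat\Lambda$, and $Z$ is homeomorphic to $\widehat\Lambda$.

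\emph{Step 4: $\Lambda$ is not a torsion group.}
Suppose it is. Then the nonzero functions $\hat t$ with $t\in F$ generate, modulo scalars, a finite group of some order $N$.

For each $i\in C$, there are at least $N+1$ vertices within distance $N$ of $i$. Following paths to them, we find words $w_0,\dots,w_N$ in $F$, of length at most $N$, such that the vectors $w_l\delta_i$ are mutually orthogonal and have norm at least $\eps^N$. There are only finitely many such tuples of words, so one tuple works for all $i$ in a member of $\mathcal U$. The functions $\hat w_0,\dots,\hat w_N$ are then nonzero and mutually orthogonal in $L^2(m)$. But two of them must be proportional, a contradiction.

The dual of a discrete abelian group is totally disconnected only when the group is torsion. So the identity component of $\widehat\Lambda$ is nontrivial, and it gives the required subspace of $Y$.
\end{proof}

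\subsection{The symbol space}

The function $\psi$ of Theorem~\ref{thm:toeplitz} is a standard example of a quasicontinuous function in the sense of Sarason \cite{Sar}. Put
\[
Y=\{(z,\psi(z)):z\in\T\setminus\{1\}\}\ \cup\ \bigl(\{1\}\times[-1,1]\bigr).
\]

\begin{lemma}\label{lem:symbol}
The algebra $A=C^*(T_z,T_\psi)$ contains $\K$, and $A/\K\cong C(Y)$. No subspace of $Y$ is homeomorphic to a nontrivial compact connected group.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Chapters~6 and~7]{Dou}. The algebra $C^*(T_z)$ contains $\K$. The space $H^\infty+C(\T)$ is a closed subalgebra of $L^\infty(\T)$, and $T_fT_g-T_{fg}$ is compact for $f,g$ in it. No nonzero Toeplitz operator is compact.

On the disc, $\ell(z)=\log\frac{10}{1-z}$ has real part at least $\log5$ and bounded imaginary part. Hence $\sin\log\ell\in H^\infty$, and $\log\ell-\log\operatorname{Re}\ell\to0$ as $z\to1$. So $\psi-\sin\log\ell$ extends continuously to $\T$. As $\psi$ is real, $C^*(z,\psi)\subseteq H^\infty+C(\T)$. Therefore $f\mapsto T_f+\K$ is an isomorphism of $C^*(z,\psi)$ onto $A/\K$. The spectrum of $C^*(z,\psi)$ is the joint essential range of $(z,\psi)$, which is $Y$.

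Suppose that $Z\subseteq Y$ is homeomorphic to a nontrivial compact connected group. A compact interval is not homogeneous, so $Z$ is not contained in $\{1\}\times[-1,1]$. The projection of $Z$ to $\T$ is then connected and is not a point. It contains an open arc missing $1$, and the part of $Z$ over this arc is open in $Z$ and homeomorphic to $\mathbb R$. By homogeneity, $Z$ is a compact connected $1$-manifold without boundary, that is, a circle.

However, $\psi$ oscillates between $-1$ and $1$ on both sides of $z=1$. As for the topologist's sine curve, the path components of $Y$ are the segment and the graph, and the graph is homeomorphic to $\mathbb R$. Neither contains a circle.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $B\to A_0$ be as in \eqref{eq:quotient}. The quotient $A_0$ is Grothendieck, so it is isomorphic to an orbital algebra by Lemma~\ref{lem:essential} or Lemma~\ref{lem:discrete}. By Proposition~\ref{prop:orbits}, its irreducible representations have dimension at most some $N$. For a $C^*$-algebra, this is equivalent to satisfying the standard polynomial identity of degree $2N$; see \cite[IV.1.4]{Bla}. By \eqref{eq:quotient}, that identity holds on a dense subalgebra of $B$, hence on $B$.

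(b) Combine Proposition~\ref{prop:full} and Lemma~\ref{lem:bounded}.

(c) In the reduced case, apply Proposition~\ref{prop:atomic} to the jointly faithful representations $\lambda_x|_B$. In the essential case, apply it to the faithful representation given by Lemma~\ref{lem:essential}. Either way, $B$ embeds in a product of matrix algebras.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vN}]
A subhomogeneous $AW^*$-algebra is a finite direct sum of algebras $M_n(C(X_n))$ \cite{Kap}. Each of these is the full and the reduced algebra of the product of $X_n$ with the pair groupoid on $n$ points. Together with parts (a) and (b) of Theorem~\ref{thm:main}, this proves (a).

An $AW^*$-algebra with no finite type I summand contains a unital copy of $M_{2^n}$ for every $n$. It therefore has no nonzero finite-dimensional representation, and Theorem~\ref{thm:main}(c) gives (b).

For (c), suppose that a nonzero quotient $B$ of $M$ is Morita equivalent to a twisted groupoid $C^*$-algebra $A$. Since $B$ is unital, it is isomorphic to a full corner of $M_n(A)$ for some $n$. Its image in $M_n(A_0)$ is then nonzero and Grothendieck. Now $M_n(A_0)$ is the reduced or essential algebra of the product of $G$ with a finite pair groupoid. Theorem~\ref{thm:main}(c) yields a nonzero finite-dimensional representation of $M$, which is impossible.
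\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
The algebra $A=C^*(T_z,T_\psi)$ is unital and separable, and it is of type I by Lemma~\ref{lem:symbol}. Suppose it is a twisted groupoid $C^*$-algebra, and let $A\to A_0$ be as in \eqref{eq:quotient}. A nonzero kernel would contain $\K$. Then $A_0$ would be commutative, and so would a dense subalgebra of $A$, which is false. Hence $A\cong A_0$, and $A$ is monomial by Lemma~\ref{lem:essential} or Lemma~\ref{lem:discrete}. Since $T_z$ is a non-unitary isometry, Theorem~\ref{thm:group} contradicts Lemma~\ref{lem:symbol}.
\end{proof}

\begin{remark}
Parts (b) and (c) of Theorem~\ref{thm:main} have no analogue for intermediate completions. Let $H$ be infinite-dimensional, and let $F$ be the free group on the set of unitaries of $B(H)$. Both $B(H)$ and $C_r^*(F)$ are quotients of $C^*(F)$. They have no common nonzero quotient, because $C_r^*(F)$ is simple and has a tracial state. Hence $B(H)\oplus C_r^*(F)$ is an intermediate completion of $\C F$.
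\end{remark}

\section{Open questions}

Our arguments leave the following undecided.

\begin{enumerate}[label=\rm(\arabic*)]
\item Is every simple separable nuclear $C^*$-algebra a twisted groupoid $C^*$-algebra? The proof of Theorem~\ref{thm:group} depends on a commutative quotient.
\item Does every separable subhomogeneous $C^*$-algebra have a twisted groupoid model?
\item Does Theorem~\ref{thm:main}(b) extend to groupoids that are not étale?
\item Is $C^*(T_z,T_\psi)$ Morita equivalent to a twisted groupoid $C^*$-algebra?
\end{enumerate}

\end{document}
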